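\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\cD}{\mathcal D}
\newcommand{\cS}{\mathcal S}
\newcommand{\cP}{\mathcal P}
\newcommand{\cI}{\mathcal I}
\newcommand{\cM}{\mathcal M}
\newcommand{\cG}{\mathcal G}
\newcommand{\cN}{\mathcal N}
\newcommand{\cT}{\mathcal T}
\newcommand{\al}{\alpha}
\newcommand{\ep}{\varepsilon}
\newcommand{\va}{\varphi}
\newcommand{\lo}{\mathrm{lo}}
\newcommand{\hi}{\mathrm{hi}}

\title{Complete solutions of the spinorial Yamabe equation on spheres with singular sets of every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

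\begin{document}
\maketitle

\begin{abstract}
Let $\Sigma\subset S^m$ be a nonempty closed set made of countably many points and finitely many disjoint closed submanifolds, of any dimensions up to $m-1$. We construct nowhere vanishing solutions of the critical Dirac equation on $S^m\setminus\Sigma$ whose associated conformal metrics are complete. For $m\ge3$, the singular sets treated before were a pair of points and a round circle. In contrast with the positive singular Yamabe problem, the dimension of $\Sigma$ is not an obstruction.
\end{abstract}

\tableofcontents

\section{Introduction and statement of the main result}

The positive singular Yamabe problem asks for which closed sets $\Sigma\subset S^m$, $m\ge3$, the complement carries a complete conformal metric of constant positive scalar curvature. Schoen and Yau \cite{SY} proved that $\dim_H\Sigma\le(m-2)/2$ is necessary. Existence is due to Schoen \cite{Sch} for finite sets with at least two points (see also \cite{MP2}, and \cite{CM} for other manifolds), and to Pacard \cite{Pa} and Mazzeo and Pacard \cite{MP1} for submanifolds of dimension at most $(m-2)/2$. Recently Li and Zhang \cite{LZ} treated all closed sets with at least two points and $\dim_H\Sigma<(m-2)/2$.

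The Dirac operator is also conformally covariant, and its critical equation is
\begin{equation}\label{SY}
D\psi=|\psi|^{\frac2{m-1}}\psi,\qquad m\ge2 .
\end{equation}
For $m=2$ it describes surfaces of constant mean curvature in $\R^3$ \cite{Fr}. We call a solution on $S^m\setminus\Sigma$ \emph{complete} if it is smooth, has no zeros, and the metric $|\psi|^{4/(m-1)}g_{S^m}$ is complete on each component of $S^m\setminus\Sigma$.

Finding complete solutions is the \emph{singular spinorial Yamabe problem}, posed by Maalaoui, Sire and Xu \cite{MSX}. Their main theorem solves it when $\Sigma$ is a pair of antipodal points or, for $m\ge3$, an equatorial circle. In both cases an ansatz reduces \eqref{SY} to a planar system of ODEs. A related coupled system is studied in \cite{MMX}. For $m=2$, finite sets with at least three points are covered by the surfaces of Mazzeo, Pacard and Pollack \cite{MPP}. For $m\geq3$ we know of no result on singular sets without symmetry. Our main result is the following.

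\begin{Thm}\label{main}
Let $m\ge2$. Let $\Sigma\subset S^m$ be a nonempty closed set of the form
\[
\Sigma=A\cup K_1\cup\dots\cup K_l,\qquad l\ge0,
\]
where $A$ is at most countable and the $K_i$ are pairwise disjoint smooth compact submanifolds without boundary, with $1\le\dim K_i\le m-1$. Then \eqref{SY} has complete solutions on $S^m\setminus\Sigma$, and they give infinitely many distinct metrics.
\end{Thm}

\begin{Rem}
The theorem covers every nonempty finite or countable closed set, every smooth link in $S^3$, and every closed hypersurface. In particular the Schoen--Yau bound has no spinorial counterpart. For the two sets considered in \cite{MSX}, that paper also parameterizes its solutions explicitly, which we do not do. We leave open the case of general closed sets, such as Cantor sets.
\end{Rem}

The number $(m-1)/2$ is still a threshold, but it separates two mechanisms of existence. Above it, completeness is compatible with treating the nonlinearity as a small perturbation.

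\begin{Thm}\label{thick}
Let $K\subset S^m$ be a nonempty finite disjoint union of closed submanifolds with dimensions in $(\frac{m-1}2,m-1]$, and let $d$ be the distance to $K$. Then \eqref{SY} has a solution on $S^m\setminus K$ with
\[
C^{-1}\big(d\log\tfrac{10}d\big)^{-\frac{m-1}2}\le|\psi|\le C\big(d\log\tfrac{10}d\big)^{-\frac{m-1}2}.
\]
\end{Thm}

At or below the threshold we use gluing. A point is removed by attaching half of a Delaunay-type solution of \cite{MSX}. A submanifold is pushed to infinity in infinitely many steps. Each step attaches many small copies of the cylindrical solution, with both ends on the submanifold, and gains a fixed amount of length.

Two difficulties are absent from the scalar problem. First, the cylindrical solutions form a sphere of dimension $2^{[m/2]+1}-1$, along which a perturbed end may drift. We control the drift by showing that the Hamiltonian is definite on the remaining neutral directions. Second, there is no maximum principle, so lower bounds for $|\psi|$ have to be built into each construction.

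Several ideas come from earlier work. Attaching a Delaunay end, with a special conformal transformation absorbing the linear term, follows \cite{MP2,MPP,By,Sa}. Two-ended summands were used in \cite{MPU}. The scheme of inserting finite families of ends with a fixed gain of length appears, for the scalar equation, in \cite{LZ}, which is the work closest to Section \ref{s:thin}. That paper also uses the three-kernel inequality of \cite{KV} to control interactions. Increasing length by orthogonal corrections goes back to Nash \cite{Na}. Lemma \ref{dich} uses the monotonicity behind the reduction of Amann and Zehnder \cite{AZ}, and Lemma \ref{harm} is in the spirit of Donaldson's quantitative transversality \cite{Do}.

Section 2 collects the linear theory on the cylinder. Section 3 introduces a class of solutions that is stable under gluing and shows that the cylinder belongs to it. Section 4 treats the three kinds of singularities and proves Theorems \ref{main} and \ref{thick}.

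\section{Geometric preliminaries}

\subsection{Conventions and conformal covariance}

Put $\al=\frac{m-1}2$ and $N(\psi)=|\psi|^{1/\al}\psi$. We regard the spinor module $\Sp$ as a real Euclidean space, with product $\langle\cdot,\cdot\rangle$ and dimension $n=2^{[m/2]+1}>m$. Clifford multiplication by $x\in\R^m$ is skew-symmetric, and $x\cdot x=-|x|^2$. For a unit spinor $e$ write $\Pi_e=\langle\cdot,e\rangle e$. The map $N$ is $C^1$, smooth away from $0$, and
\[
N'(\psi)=|\psi|^{1/\al}\big(1+\al^{-1}\Pi_{\psi/|\psi|}\big).
\]

We will need the equation with a source,
\begin{equation}\label{SYf}
D\psi=N(\psi)+f .
\end{equation}
It is preserved when $(g,\psi,f)$ is replaced by $(\varkappa^2g,\varkappa^{-\al}\psi,\varkappa^{-\al-1}f)$ \cite{Hi}, and so is the length element $|\psi|^{1/\al}ds$. We write $S^m=\R^m\cup\{\infty\}$ with $\infty\notin\Sigma$, and compute locally in the flat metric. The unit ball is $B$.

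A spinor is \emph{harmonic} if $D\psi=0$. The fundamental solution of $D$ on $\R^m$ is $G(x)=-x/(|S^{m-1}|\,|x|^m)$, and we set $\cI F=|x|^{1-m}*F$. If $D\psi=W\psi+F$ on $B_2$ with $W$ bounded, the interior estimate
\begin{equation}\label{int}
\|\psi\|_{C^{1/2}(B)}+\|\psi\|_{H^1(B)}\le C\big(\|\psi\|_{L^2(B_2)}+\|F\|_{L^\infty(B_2)}\big)
\end{equation}
holds. Continuous weak solutions of \eqref{SY} are $C^1$, and smooth where they do not vanish. The symbol $\Delta$ always denotes the difference between two values of a quantity.

\subsection{The Dirac operator on the cylinder}

Write $x=e^t\theta$, and let $J$ be multiplication by $\theta\in S^{m-1}$. Let $(\cdot,\cdot)$ and $\|\cdot\|$ refer to $L^2(S^{m-1},\Sp)$ with the probability measure. Let $\cP_l$ be the space of harmonic spinors that are homogeneous polynomials of degree $l$. We use the classical orthogonal decomposition $L^2=\bigoplus_{l\ge0}(\cP_l\oplus J\cP_l)$ \cite{DSS}. Elements of $J\cP_l$ extend harmonically with degree $1-m-l$. Hence, for $\psi=e^{-\al t}\va$, equation \eqref{SYf} becomes
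\begin{equation}\label{cyl}
J\va_t+\cD\va=N(\va)+f,
\end{equation}
where $\cD=\pm(\al+l)$ on $E_l^\pm=(1\mp J)\cP_l$. Note that $JE_l^\pm=E_l^\mp$. Equivalently,
\[
J\va_t=\nabla H(\va)+f,\qquad H(\va)=\frac\al m\int_{S^{m-1}}|\va|^{m/\al}-\frac12(\cD\va,\va).
\]
Let $X_0=E_0^+\oplus E_0^-$ and $X_1=X_0^\perp$. The projections onto $X_0$, $X_1$, $E_0^\pm$ are $P_0$, $P_1$, $P_0^\pm$. We call $y$ \emph{positive} if $y\in\bigoplus E_l^+$. Two elements of $E_0^+$ have constant pointwise product.

\begin{Lem}\label{prod}
Let $e=(1-J)\gamma/\sqrt2$ with $\gamma\in\Sp$, $|\gamma|=1$. Let $Y$ be a real spherical harmonic of degree $j\ge1$. Then $Ye=Y^++Y^-$ with $Y^+\in E_j^+$, $Y^-\in E_{j-1}^-$ and
\[
\|Y^\pm\|^2=a_j^\pm\|Y\|^2,\qquad a_j^-=\frac j{m+2j-2},\quad a_j^+=1-a_j^- .
\]
If $\tilde Y$ has degree $j+1$, then $Y^+\perp J\tilde Y^-$.
\end{Lem}
\begin{proof}
Extend $Y$ as a homogeneous polynomial and put $p'=-\nabla Y\cdot\gamma/(m+2j-2)\in\cP_{j-1}$. Then $D(x\cdot p')=-(m+2j-2)p'=D(Y\gamma)$, so $p=Y\gamma-x\cdot p'\in\cP_j$. Thus $\sqrt2\,Ye=(1-J)p+(1+J)p'$. The norms follow from $\|\nabla Y\|^2=j(m+2j-2)\|Y\|^2$. Finally $(Y^+,J\tilde Y^-)=(Ye,\tilde YJe)=0$.
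\end{proof}

\begin{Lem}\label{dich}
Let $X\subset X_1$ be a closed subspace invariant under $J$ and the spectral projections of $\cD$. Let $W(t)\ge0$ be a bounded measurable family of symmetric operators on $X$ such that
\[
((\cD-W(t))y,y)\ge c(t)\|y\|^2\quad\text{for positive }y\in X,
\]
where $c(t)\le\al+1$. Let $\omega$ be Lipschitz, with $|\omega'|\le c(t)-2c_0$ and $c_0>0$. If $F(t)\in X$ and $\|F(t)\|\le e^{\omega(t)}$, then
\[
Ly:=Jy_t+\cD y-Wy=F
\]
has exactly one solution on $\R$ with values in $X$ and $\|y(t)\|=O(e^{\omega(t)})$. The implied constant depends only on $m$, $c_0$ and $\sup\|W\|$.
\end{Lem}
\begin{proof}
Split $y=y^++y^-$ according to the sign of $\cD$. Then
\[
(Ly,y^+-y^-)=\tfrac d{dt}(Jy^-,y^+)+((\cD-W)y^+,y^+)+((W-\cD)y^-,y^-).
\]
Suppose $|\tilde\omega'|\le c(t)-c_0$. Multiplying by $e^{-2\tilde\omega}$ and integrating gives $c_0\|e^{-\tilde\omega}y\|_{L^2}\le\|e^{-\tilde\omega}Ly\|_{L^2}$. The same holds for $-\tilde\omega$, which corresponds to the adjoint. So $L$ is invertible on $e^{\tilde\omega}L^2$.

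Uniqueness follows with $\tilde\omega=\omega+c_0|t|$. For existence, solve with source $1_{[i,i+1]}F$ and $\tilde\omega=\omega-c_0|t-i|$, and sum over $i\in\mathbb Z$. The local $H^1$ estimate gives the bound at each $t$.
\end{proof}

In our applications $W$ acts pointwise, up to a term with values in $X_0$. Then \eqref{int} turns pointwise bounds on $F$ into pointwise and H\"older bounds on $y$.

\subsection{Radial solutions}\label{s:rad}

Fix $\gamma$ and $e$ as in Lemma \ref{prod}, and put $e_\beta=\cos\beta\,e+\sin\beta\,Je$. For $\va=V^\al e_\beta$, with $V$ and $\beta$ depending only on $t$, equation \eqref{cyl} with $f=0$ is the planar Hamiltonian system of \cite[Section 3.1]{MSX}, and
\[
H=\al V^{2\al}\big(V/m-\tfrac12\cos2\beta\big).
\]
Its center $V=\al$, $\beta=0$ is the \emph{cylindrical solution}. The periodic orbits around the center have $H<0$ and are the \emph{Delaunay solutions}. They satisfy
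\begin{equation}\label{Vb}
|\beta|<\pi/4,\qquad 0<V\le\tfrac m2\cos2\beta .
\end{equation}
As $H\nearrow0$ they converge to a homoclinic loop. On $\R^m$ this loop is a dilate of a multiple of $(1+|x|^2)^{-m/2}(1-x)\cdot\gamma$. The period tends to infinity, while $\{V>1/100\}$ consists of one interval of bounded length per period.

On $\R^m$ a Delaunay solution reads $(f_1(r)+f_2(r)\theta)\cdot\gamma$, with $f_1>0>f_2$ and $f_1'=Vf_2/r$. In particular $f_1$ is decreasing.

For $b\in\R^m$ and $\xi\in\Sp\setminus\{0\}$ let $Z_{\xi,b}(x)=-(x\cdot b+m\langle b,x\rangle)\cdot\xi\in\cP_1$, and set
\[
X^\lo_\xi=X_0\oplus\{Z_{\xi,b}+JZ_{\xi,b'}:b,b'\in\R^m\},\qquad X_\xi^\hi=(X_\xi^\lo)^\perp .
\]
Both spaces are invariant under $J$ and $\cD$.

\begin{Lem}\label{coer}
Assume \eqref{Vb}. Then $W=V(1+\al^{-1}\Pi_{e_\beta})$ preserves $X^\lo_\gamma$ and $X^\hi_\gamma$. For positive $y\in X_\gamma^\hi$,
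\[
((\cD-W)y,y)\ge\max\{\tfrac1{24},\,\al+1-3V\}\|y\|^2 .
\]
\end{Lem}
\begin{proof}
On the unit sphere, $m\langle b,\theta\rangle\gamma=-Z_{\gamma,b}-J(b\cdot\gamma)$. So $Ye_\beta\in X^\lo_\gamma$ for affine $Y$. Also $\langle Z_{\gamma,b},\gamma\rangle=(1-m)\langle b,\theta\rangle$ and $\langle Z_{\gamma,b},J\gamma\rangle=0$. So $\langle y,e_\beta\rangle$ is affine for $y\in X_\gamma^\lo$. This proves the invariance. The bound $\al+1-3V$ follows from $W\le3V$.

For positive $y\in X_\gamma^\hi$, write $Y=\langle y,e_\beta\rangle=\sum_{j\ge2}Y_j$ in spherical harmonics. Then
\[
\|Y\|^2=(y,Ye_\beta)=\Big(y,\sum_j\big(\cos\beta\,Y_j^++\sin\beta\,JY_j^-\big)\Big).
\]
By Lemma \ref{prod} the terms of the sum are mutually orthogonal eigenspinors. The Cauchy--Schwarz inequality therefore gives
\[
\frac V\al\|Y\|^2\le((\cD-V)y,y)\,\sup_{j\ge2}\frac V\al\Big(\frac{a_j^+\cos^2\beta}{\al+j-V}+\frac{a_j^-\sin^2\beta}{\al+j-1-V}\Big).
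\]
We have $a_j^+\le\frac m{m+2}$, $a_j^-\le\frac12$ and $V\le\al+\frac12$. So the first term in the supremum is at most $\frac m{m-1}\cdot\frac m{m+2}\cdot\frac23\le\frac23$. The second is at most $2\cos2\beta\sin^2\beta\le\frac14$. Hence $((\cD-W)y,y)\ge\frac1{12}((\cD-V)y,y)\ge\frac1{24}\|y\|^2$.
\end{proof}

\section{Set up of the problem}

\subsection{Flexible families}

The following notion replaces the nondegeneracy condition that is usual in gluing constructions.

\begin{Def}
A \emph{flexible family} on an open set $\Omega\subset S^m$ consists of a continuous weight $w>0$ on $\Omega$ and a map $\cS$ defined on measurable spinors $f$ with $\|f\|_w:=\sup|f|/w\le1$, such that:
\begin{itemize}
\item[(1)] $\cS(f)$ is a continuous weak solution of \eqref{SYf} on $\Omega$;
\item[(2)] $\cS$ is Lipschitz from $\|\cdot\|_w$ to the uniform norm on each compact subset of $\Omega$;
\item[(3)] the \emph{floor} $\mu=\inf_f|\cS(f)|$ is positive everywhere.
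\end{itemize}
\end{Def}

We write $\Psi=\cS(0)$. By \eqref{int} the floor is continuous. If $w$ is multiplied by a constant tending to $0$, then $\mu$ increases to $|\Psi|$ locally uniformly.

\begin{Lem}\label{patch}
Let $\cS$ be flexible on $\Omega$, and let $\zeta\in C_c^\infty(\Omega\cap\R^m,[0,1])$ have support $Z$. There is $c_1\in(0,1)$ with the following property.

Let $0<\ep\le c_1$. Let $U$ be open with $\zeta=1$ near $\overline U$, let $Q\subset U$ be finite, and let $w'>0$ be continuous on $\overline U\setminus Q$. Consider pairs $(u,g)$, where $u\in C(\overline U)$ solves \eqref{SY} in $U$, $|u-\Psi|\le\ep$ and $\|g\|_{w'}\le1$. Suppose that to each pair is assigned $\phi[u,g]\in C(\R^m\setminus Q)$, Lipschitz in $(u,g)$ on each compact set, such that
\begin{gather}
D\phi=1_U\big(N(u+\phi)-N(u)+g\big)\quad\text{on }\R^m\setminus Q,\label{p1}\\
|\phi|\le c_1\ep,\qquad|\phi[u,g]-\phi[\tilde u,g]|\le c_1\sup_U|u-\tilde u|\quad\text{on }Z\setminus U.\label{p2}
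\end{gather}
Then, for some weight on $\Omega\setminus Q$, there is a map $\cS'$ satisfying (1) and (2), of the form
\[
\cS'(g)=u+\zeta\phi[u,g],\qquad u=\cS(f),\quad\|f\|_w\le\ep,\quad\sup_Z|u-\Psi|\le\ep .
\]
\end{Lem}
\begin{proof}
The spinor $u+\zeta\phi$ solves \eqref{SYf} with source $g$ provided that
\begin{equation}\label{p3}
f=1_{\Omega\setminus U}\big(g-\nabla\zeta\cdot\phi+N(u+\zeta\phi)-N(u)\big).
\end{equation}
Let $L\ge1$ be a Lipschitz constant for $\cS$ on $Z$. Consider the $f$ that vanish on $U$ and have $\|f\|_w\le\ep/L$. The right side of \eqref{p3} has norm at most $\|g\|_w+Cc_1\ep$. Its Lipschitz constant in $f$ tends to $0$ with $c_1$, by \eqref{p2} and the continuity of $N'$. These bounds depend only on $\cS$ and $\zeta$. For small $c_1$ the contraction principle applies, and the fixed point is Lipschitz in $g$. The new weight can be any weight that is at most $c_1\ep w$, and at most $w'$ on $U$.
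\end{proof}

\subsection{The singular set is a pair of points}

The cylindrical solutions form the sphere $\cM=\{\al^\al e:e\in E_0^+,\ \|e\|=1\}$. Fix $\theta_*\in S^{m-1}$ and put $\sigma=1/(2m)$.

\begin{Prop}\label{cylinder}
There is $\eta>0$ such that, for $z\in\Sp$ with $\big||z|-\al^\al\big|\le\eta^2$ and for $|f|\le\eta^2e^{-|t|}$, equation \eqref{cyl} has a solution $\va[z,f]$ on $\R\times S^{m-1}$ with
\[
\va(0,\theta_*)=z,\qquad\tfrac12\al^\al\le|\va|\le2\al^\al,\qquad|\Delta\va|\le Ce^{\sigma|t|}\big(|\Delta z|+\sup|\Delta f|\big).
\]
\end{Prop}

Thus the complement of any pair of points $Q$ carries flexible families with floor at least $c\,d_Q^{-\al}$. Here and below $d_Q$ is the distance to $Q$.

\begin{proof}
\emph{Step 1: the Hessian.} The Hessian of $H$ at $\al^\al e$ is $S_e=\al+\Pi_e-\cD$. Since $a_j^+\le1-\frac1m$, Lemma \ref{prod} gives $-(S_ey,y)\ge\|y\|^2/m$ for positive $y\in X_1$. So Lemma \ref{dich} applies to $J\partial_t-P_1S_{e(t)}$ on $X_1$, with $c(t)=1/m$, for every path $e(t)$.

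Define $\Lambda_e=mP_1\Pi_e:X_0\to X_1$. It vanishes on $E_0^+$ and on $Je$. For $v\in E_0^-$ the function $Y=\langle v,e\rangle$ is linear. Then $\Lambda_ev=mY^+$, $P_1S_ev=Y^+$, and $P_1S_eY^+=(a_1^+-1)Y^+=-Y^+/m$. Moreover $P_0^+S_e=P_0^+\Pi_e$ has range $\R e$. Therefore, for $v\in X_0$,
\begin{gather}
P_1S_e(v+\Lambda_ev)=0,\qquad\Lambda_eJP_0S_e=0,\label{alg}\\
q_e(v):=\big(S_e(v+\Lambda_ev),v+\Lambda_ev\big)=2\al\|P_0^-v\|^2+\|\Pi_ev\|^2+\tfrac1m\|\Lambda_ev\|^2 .\notag
\end{gather}
The form $q_e$ is positive definite on $\R e\oplus E_0^-$. Its null space $E_0^+\cap e^\perp$ lies in $\ker S_e$.

\emph{Step 2: a truncated problem.} For $u\in X_0$ near $\cM$ put $e=P_0^+u/\|P_0^+u\|$ and $v=u-\al^\al e\in\R e\oplus E_0^-$. We look for $\va=u+\Lambda_eu+y$ with $y(t)\in X_1$. Let $\chi$ be a cutoff equal to $1$ on $[0,\frac12]$ and to $0$ on $[1,\infty)$. Consider
\begin{align}
Ju'&=\chi(\|v\|/\eta)\,P_0(\nabla H(\va)+f),\qquad u(0)\in E_0^+,\quad u(0,\theta_*)=z-y(0,\theta_*),\label{ode}\\
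Jy'-P_1S_ey&=P_1\big(\nabla H(\va)+f-S_ey\big)-J(\Lambda_eu)'.\label{hyp}
\end{align}
The right sides contain no derivatives of $y$.

Let $y$ be continuous with $|y|\le\eta^{3/2}$. Then \eqref{ode} has a unique global solution, with $\|v\|\le\eta$ and $\|u'\|\le C\eta$. We have
\[
\nabla H(\va)=S_e(v+\Lambda_ev+y)+O(\eta^2),\qquad(\Lambda_eu)'=\Lambda_eu'+O(\eta^2),
\]
the latter because $\Lambda_eu=\Lambda_eP_0^-u$. By \eqref{alg}, the right side of \eqref{hyp} is $O(\eta^2)$ pointwise. With this right side, Lemma \ref{dich} and \eqref{int} give a new $y$ of size $O(\eta^2)$ in $C^{1/2}$, and in $H^1$ on unit segments.

For small $\eta$ this defines a self-map of the convex set $\{|y|\le\eta^{3/2}\}$. For locally uniform convergence it has relatively compact image, and it is continuous by the uniqueness in Lemma \ref{dich}. The Schauder--Tychonoff theorem gives a fixed point. It satisfies $\|v(0)\|+\sup_t\|y(t)\|_{H^{1/2}}\le C\eta^2$.

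\emph{Step 3: the cutoff is inactive.} On the maximal interval around $0$ where $\|v\|\le\eta/2$, the spinor $\va$ solves \eqref{cyl}. There $\frac d{dt}H(\va)=-(f,\va_t)$. Since $\va_t=O(\eta)$ in $L^2$ on unit segments, $H$ varies by $O(\eta^3)$. On the other hand, Taylor's formula and \eqref{alg} give
\[
H(\va)=H|_\cM+\tfrac12q_e(v)+O(\eta^3).
\]
Hence $\|v\|\le C\eta^{3/2}$, and the interval is $\R$. So $\va$ solves \eqref{cyl}, stays uniformly within $C\eta$ of $\cM$, and has $\va(0,\theta_*)=z$ and $P_0^-\va(0)=0$. Choose one such solution for each $(z,f)$.

\emph{Step 4: the Lipschitz bound.} Suppose it fails for arbitrarily small $\eta$. Then there are $\eta_i\to0$ and pairs of solutions with
\[
\sup e^{-\sigma|t|}|\Delta\va_i|>i\big(|\Delta z_i|+\sup|\Delta f_i|\big).
\]
The supremum is attained at some $(t_i,\theta_i)$. By \eqref{int}, a subsequence of $\Delta\va_i(t_i+\cdot)/|\Delta\va_i(t_i,\theta_i)|$ converges locally uniformly to some $y\ne0$.

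The two translated solutions converge to solutions with values in $\cM$, which are constant in $t$. If these limits agree, then $Jy_t=S_ey$ for some $e$. If they differ, $y$ is a constant element of $E_0^+$, and it solves the same equation for any $e\perp y$. After passing to a subsequence and translating, there are two cases:
\begin{itemize}
\item[(a)] $|y|\le Ce^{\sigma t}$ on $\R$, or $|y|\le Ce^{-\sigma t}$ on $\R$ (when $|t_i|\to\infty$);
\item[(b)] $|y|\le Ce^{\sigma|t|}$, $P_0^-y(0)=0$ and $y(0,\theta_*)=0$ (when $t_i$ is bounded).
\end{itemize}
Put $v=P_0y$. By \eqref{alg}, $P_1y-\Lambda_ev$ is annihilated by $J\partial_t-P_1S_e$, so it vanishes by Lemma \ref{dich}. Hence $v$ solves a linear ODE that conserves $q_e(v)$. In case (a), $q_e(v)=0$, so $v$ is constant, and therefore zero. In case (b), $y(0)=v(0)\in E_0^+$ has constant length and a zero, so $v(0)=0$. In both cases $y=0$, a contradiction.
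\end{proof}

\section{Analysis of the three kinds of singularities}

\subsection{Points: attaching a Delaunay end}

\begin{Prop}\label{point}
Let $\cS$ be flexible on $\Omega$, with floor $\mu$. Let $p\in\Omega\cap\R^m$ and $\delta>0$. There is a flexible family $\cS'$ on $\Omega\setminus\{p\}$ whose floor satisfies $\mu'\ge(1-\delta)\mu$, and $\mu'\ge c|x-p|^{-\al}$ near $p$. Moreover $\cS'(0)$ can be taken arbitrarily close to $\Psi$ on a given compact subset of $\Omega\setminus\{p\}$.
\end{Prop}
\begin{proof}
After a translation and a dilation, $p=0$ and $\xi_0=\Psi(0)$ has length one. Fix $\zeta$ equal to $1$ near $0$ and vanishing on the given compact set. We verify the hypotheses of Lemma \ref{patch} with $U=B_s$ and $Q=\{0\}$.

Replacing $\psi(x)$ by $\psi(sx)$ turns $U$ into $B$ and the equation into $D\psi=sN(\psi)$. Write $r=|x|$. Below, $C$ depends only on $m$, $\ep$ is small and fixed, and $o(1)$ refers to $s\to0$.

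\emph{Step 1: models.} By Section \ref{s:rad} we can choose, for each $s$, a rescaled Delaunay profile $\Phi=f_1+f_2\theta$ so that $H\to0$ and $\Phi\to1$ in $C^\infty_{loc}(\R^m\setminus\{0\})$. For $\xi$ near $\xi_0$ and small $b\in\R^m$ put
\[
\Psi_\xi(x)=\Phi(|\xi|^{1/\al}x)\cdot\xi,\qquad
\Psi_{\xi,b}(x)=\frac{1-x\cdot b}{\Theta^{m/2}}\cdot\Psi_\xi\Big(\frac{x+r^2b}\Theta\Big),
\]
where $\Theta=1+2\langle b,x\rangle+|b|^2r^2$. Both solve $D\psi=sN(\psi)$. Indeed, the second comes from the first by an inversion, a translation by $b$, and another inversion.

Since $f_1$ decreases, $|\Psi_\xi|\ge(1-o(1))|\xi|$ on $B$. Also $s|\Psi_\xi|^{1/\al}=V/r$, where $V\le m/2$ and $V\to0$ locally uniformly in $r>0$. The ODE gives $r^j|\nabla^j\Psi_\xi|\le C|\Psi_\xi|$ for $j\le2$. Consequently, on $B$,
\begin{equation}\label{mob}
|\Psi_{\xi,b}-\Psi_\xi|+|\partial_\xi(\Psi_{\xi,b}-\Psi_\xi)|\le C|b|r|\Psi_\xi|,\qquad|\partial_b\Psi_{\xi,b}|\le Cr|\Psi_\xi| .
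\end{equation}

\emph{Step 2: the linear problem.} Let $W_\xi=1_B\,sN'(\Psi_\xi)$. By Lemma \ref{coer}, the equation $(D-W_\xi)v=F$ on $\R^m\setminus\{0\}$ splits along $X_\xi^\lo\oplus X_\xi^\hi$. Let $F$ be supported in $\overline B$.

For the high part assume $|F|\le r^{-1/4}$, which is $e^{(\al+3/4)t}$ on the cylinder. The intervals where $V>1/100$ are bounded and far apart. So there is $\omega$ with $|\omega-(\al+\frac34)t|\le C$, with $\omega'=0$ on these intervals and $0\le\omega'\le\al+\frac78$ elsewhere. Lemmas \ref{dich} and \ref{coer}, with $c_0=1/48$, give a solution $\cT_\xi^\hi F$ for the high component of $F$, with $|\cT_\xi^\hi F|\le Cr^{3/4}$.

For the low part assume $|F|\le r^{1/2}$. The equation is an ODE in $t$. Its propagator from $t'$ to $t>t'$ has norm at most
\[
\exp\int_{t'}^t(\al+1+3V)\le Ce^{(\al+5/4)(t-t')}.
\]
Integrating from $t=-\infty$ gives a solution with $|\cT_\xi^\lo F|\le Cr^{3/2}$.

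Both operators are Lipschitz in $\xi$ for these norms, uniformly in $s$. To see this, choose rotations of $\cP_1$, smooth in $\xi$, that carry $\{Z_{\xi_0,b}\}_b$ to $\{Z_{\xi,b}\}_b$. Extend them to $J\cP_1$ so that they commute with $J$, and by the identity elsewhere. After conjugation the splitting does not depend on $\xi$, and the cylindrical potentials differ by $O(|\Delta\xi|)$. Now apply the resolvent identity in each summand, followed by \eqref{int}.

Outside $B$, each of these solutions is an affine harmonic spinor plus a harmonic spinor vanishing at infinity.

\emph{Step 3: the nonlinear problem.} Let $h\in C(\overline B)$ be harmonic with $|h-\xi_0|\le3\ep$. Write $h=\xi+Z_{\xi,b}+h^\hi$, where $\xi=h(0)$ and $h^\hi$ lies in $X_\xi^\hi$ on each sphere. Then $|b|\le C\ep$ and $|h^\hi|\le C\ep r$, with Lipschitz dependence on $h$. Let $\vartheta\in C_c^\infty(B_{1/2})$ equal $1$ on $B_{1/4}$, and put
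\[
\psi^\#=h+\vartheta\,(\Psi_{\xi,b}-\xi-Z_{\xi,b}).
\]
Then $\psi=\psi^\#+v$ solves $D\psi=sN(\psi)+g$ in $B\setminus\{0\}$ if
\begin{equation}\label{fix}
v=\cT_\xi^\hi(W_\xi h^\hi)+(\cT_\xi^\hi+\cT_\xi^\lo)(E+g),
\end{equation}
where $E=1_B\big(sN(\psi^\#+v)-D\psi^\#-W_\xi(h^\hi+v)\big)$. Here we used that $W_\xi h^\hi$ has no low component.

Take $|v|\le\ep r^{3/4}$ on $B_2$ and $|g|\le\ep^2r^{1/2}1_B$. Since $\sup_Br^{1/4}V\to0$, we have $|W_\xi h^\hi|\le o(1)r^{-1/4}$, with Lipschitz constant $o(1)$. On $B_{1/4}$, with $y=h^\hi+v$,
\[
E=\int_0^1s\big(N'(\Psi_{\xi,b}+\tau y)-N'(\Psi_\xi)\big)y\,d\tau .
\]
Use \eqref{mob} and the bound $s|\Psi_\xi|^{j-1}|N^{(j)}|\le C/r$, valid near $\Psi_\xi$ for $j\le3$. This gives $|E|\le C\ep^2r^{1/2}$ on $B_{1/4}$, with Lipschitz constant $C\ep$ in $(h,v)$ for these weighted norms.

On $B\setminus B_{1/4}$ the same bounds hold up to $o(1)$. Indeed, there $\Psi_{\xi,b}$ converges, smoothly in $(x,\xi,b)$, to
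\[
\Theta^{-m/2}(1-x\cdot b)\cdot\xi=\xi+Z_{\xi,b}+O(|b|^2).
\]
So \eqref{fix} is a contraction. Its solution $v[h,g]$ has norm at most $C\ep^2+o(1)$. It is Lipschitz in $g$, and its Lipschitz constant in $h$ is at most $C\ep+o(1)$. The same bounds hold for the affine part $\ell[h,g]$ of $v$ outside $B$.

\emph{Step 4: matching.} Given $u$ as in Lemma \ref{patch}, put $u_1=G*(1_B\,sN(u))=O(s)$. Then $u-u_1$ is harmonic in $B$. Solve $h+\ell[h,g]=u-u_1$ by contraction, and define
\[
\phi=\psi^\#+v-u\ \text{ in }B,\qquad\phi=v-\ell-u_1\ \text{ outside }B .
\]
The two expressions agree near $\partial B$, and \eqref{p1} holds. Outside $B$ the spinor $\phi$ is harmonic and vanishes at infinity. By the maximum principle, there it has size at most $C\ep^2+o(1)$ and Lipschitz constant at most $C\ep+o(1)$ in $u$. This gives \eqref{p2} when $\ep$, and then $s$, is small.

It remains to bound the floor. In $B$ we have $|\cS'(g)|\ge(1-C\ep)|\Psi_\xi|$. This is at least $1-C\ep$, and at least $cr^{-\al}$ by periodicity, whereas $\mu\le|\Psi|\le1+o(1)$. Outside $U$ we have $|\cS'(g)|\ge\mu-\ep1_Z$. The proposition follows for small $\ep$.
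\end{proof}

\subsection{Dimension at most $(m-1)/2$: attaching many cylinders}\label{s:thin}

In this subsection $m\ge3$, so $\al\ge1$. We first encode a small cylinder as a regular source. Fix a smooth cutoff $\zeta_1$ that vanishes on $B_{1/4}$ and equals $1$ outside $B_{1/2}$. Put $c_m=|S^{m-1}|\al^\al$.

\begin{Lem}\label{dipole}
Given $C_1,\kappa>0$, the following holds for all small $\lambda$. Let $|b|=\lambda$. Consider $u\in C(\overline B)$ with $|u|\le C_1\lambda^\al$, $q\in\Sp$ with $|q|\lambda^{-\al}$ close to $c_m$, and $g$ bounded by a suitable weight on $\overline B\setminus\{0,b\}$. There are $F\in L^\infty(B)$ and $\psi\in C(\overline B\setminus\{0,b\})$, Lipschitz in $(u,q,g)$ (for $\psi$, on compact sets), such that:
\begin{itemize}
\item[(i)] $F-\nabla\zeta_1\cdot Gq$ is bounded by $\kappa\lambda^\al$ and is $\kappa$-Lipschitz in $(u,q)$;
\item[(ii)] $\psi=u$ outside $B_{1/2}$, and if $Du=F$ in $B$ then $D\psi=N(\psi)+g$ in $B\setminus\{0,b\}$;
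\item[(iii)] if $|u-\zeta_1Gq|\le c\lambda^\al$ then $|\psi|\ge c\varkappa^\al$, where $\varkappa=\lambda/(|x||x-b|)$ and $c=c(m)>0$.
\end{itemize}
\end{Lem}
\begin{proof}
The metric $\varkappa^2|dx|^2$ on $S^m\setminus\{0,b\}$ is the cylinder, with $t=\log(|x|/|x-b|)$. We take $(0,\theta_*)$ to be the point $\infty$. Proposition \ref{cylinder} gives solutions $\psi_0$ of \eqref{SYf} with $|\psi_0|\asymp\varkappa^\al$, for
\[
\|f\|_*:=\sup e^{|t|}\varkappa^{-\al-1}|f|\le\eta^2 .
\]
Prescribing $z$ amounts to prescribing the leading term $G(x)q$ of $\psi_0$ at infinity, where $|q|=|S^{m-1}|\lambda^\al|z|$. Put $\varrho=|\Delta q|+\lambda^\al\|\Delta f\|_*$. The Lipschitz bound, and \eqref{int} near $(0,\theta_*)$, give for $|x|\ge2\lambda$
\begin{equation}\label{far}
|\Delta\psi_0|\le C\varrho|x|^{1-m},\qquad|\Delta(\psi_0-Gq)|\le C\varrho\lambda^{1/2}|x|^{1/2-m}.
\end{equation}
The same bounds hold for $\psi_0$ and $\psi_0-Gq$ themselves, with $\varrho=\lambda^\al$.

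Let $\chi$ be a cutoff that vanishes on $B_{2\lambda}$ and equals $1$ outside $B_{3\lambda}$, with $|\nabla\chi|\le C/\lambda$. Put $a=\lambda^{1/3}$ and $E_0=N(\psi_0+\chi u)-N(\psi_0)$. On the support of $\chi$ in $B$ we have $|u|\le C|x|^{m-1}|\psi_0|$. Since $\al\geq1$, we also have $|N'(\psi_0+y)-N'(\psi_0)|\le C\varkappa|y|/|\psi_0|$ for all $y$. Hence
\begin{equation}\label{E0}
|E_0|\le C\varkappa\lambda^\al,\qquad|\Delta E_0|\le C\varkappa\big(\sup|\Delta u|+\varrho\big).
\end{equation}
It follows that the equation
\[
f=g-\nabla\chi\cdot u+1_{B_a}E_0
\]
is a contraction with constant $Ca^{m-1}$. For fixed $g$, its solution satisfies $\varrho\le C(\sup|\Delta u|+|\Delta q|)$. Set
\[
\psi=(1-\zeta_1)\psi_0+\chi u,\qquad F=1_{B\setminus B_a}\big(\nabla\zeta_1\cdot\psi_0+N(\psi)-(1-\zeta_1)N(\psi_0)+\zeta_1g\big).
\]
Then $D\psi=N(\psi)+g+\chi(Du-F)$, which gives (ii).

On $B_{1/4}\setminus B_a$ we have $F=E_0$ and $\varkappa\le C\lambda^{1/3}$, so (i) follows from \eqref{E0}. On $B\setminus B_{1/4}$ it follows from \eqref{far}, since there $|N'|\le C\lambda$. Finally, (iii) follows from $\psi=\psi_0+\chi(u-\zeta_1\psi_0)$ and \eqref{far}.
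\end{proof}

\begin{Prop}\label{thin}
Let $K\subset\R^m$ be a closed submanifold of dimension $1\le k\le\al$. There is $c_K>0$ with the following property. Let $\cS$ be flexible on $\Omega$. Suppose that $Q_0=K\setminus\Omega$ is finite, $\Omega\cup Q_0$ is open, and $\mu\ge c\,d_{Q_0}^{-\al}$ near $Q_0$ for some $c>0$. For every small $s>0$ there are $s'\in(0,s)$, a finite set $Q\subset K\cap\Omega$ and a flexible family $\cS'$ on $\Omega\setminus Q$ such that:
\begin{itemize}
\item[(i)] $\mu'\ge\mu$ on $\{d_K\ge s\}$, and $\mu'\ge c'd_{Q_0\cup Q}^{-\al}$ near $Q_0\cup Q$ for some $c'>0$;
\item[(ii)] $\int(\mu')^{1/\al}|dx|\ge c_K$ along every path that crosses the shell $\{s'\le d_K\le s\}$.
\end{itemize}
Moreover $\cS'(0)$ can be taken arbitrarily close to $\Psi$ on a given compact subset of $\Omega\cap\{d_K\ge s\}$.
\end{Prop}
\begin{proof}
Constants $C$ depend only on $K$. We fix a small $\kappa$, then $\lambda\le\kappa$ as in Lemma \ref{dipole}, then a large $R_0$. These three depend only on $K$. The remaining parameters depend on $\cS$ and $s$. They are chosen in the order $s_1,\zeta,\ep,s_2,s_3,r$, and $o(1)$ refers to $r\to0$.

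Choose $s_1<s/2$ so that every path crossing $\{2s_1\le d_{Q_0}\le s\}$ has $\int\mu^{1/\al}|dx|\ge1$. Let $K'=K\cap\{d_{Q_0}\ge s_1\}$ and $d=d_{K'}$. If $Q_0$ is empty, then $K'=K$. Let $\zeta$ equal $1$ near $K'$, with support $Z\subset\Omega\cap\{d_K<s\}$. Take $\ep\le c_1$ small compared with $\min_Z\mu$. Put
\[
U=\{d<s_2\},\qquad C_\Psi=\sup_Z(1+|\Psi|)^{1/\al}.
\]

\emph{Step 1: the configuration.} Let $T(\rho)=A_r(r+\rho)^{k+1-m}$, where $A_r$ is defined by
\begin{equation}\label{norm}
\int_0^1T(\rho)^{1/\al}d\rho=\kappa\lambda .
\end{equation}
Since $k\le\al$, we have $(m-1-k)/\al\ge1$. Hence $A_r\to0$, and for small $r$
\begin{equation}\label{gain}
\int_{R_0r}^{s_3}T(\rho)^{1/\al}d\rho\ge c(R_0)\kappa\lambda .
\end{equation}

Take a maximal $r$-separated subset of $K$. Keep those points $p_\tau$ whose Voronoi cell in $K$ meets $K'$. Let $m_\tau\asymp A_rr^k$ be $A_r$ times the volume of the cell. Define $R_\tau$ by $c_m(\lambda R_\tau)^\al=m_\tau$. By \eqref{norm}, $R_\tau\le C\kappa r$, so the balls $B_\tau=B(p_\tau,R_\tau)$ are disjoint.

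Since $k\ge1$, there is $b_\tau\in K$ with $|b_\tau-p_\tau|=\lambda R_\tau$. Let $Q$ be the set of all $p_\tau$ and $b_\tau$. Put $\gamma=\Psi/|\Psi|$, and let $q_\tau$ range over a very small ball in $\Sp$ around $m_\tau\gamma(p_\tau)$. Transplant Lemma \ref{dipole} conformally to $B_\tau$, obtaining $\zeta_\tau$, $F_\tau$ and $\psi_\tau$. Set
\[
\phi_0=\sum_\tau\zeta_\tau G(x-p_\tau)q_\tau,\qquad\Gamma_\tau=(R_\tau+|x-p_\tau|)^{1-m},\qquad\Gamma=\sum_\tau m_\tau\Gamma_\tau .
\]
Then $|\phi_0|\le C\Gamma$. Since $k<m-1$, the terms of $\Gamma$ with $|x-p_\tau|\ge r/2$ sum to at most $CT(d)$. On $B_\tau$ we have $m_\tau\Gamma_\tau\asymp\lambda^\al R_\tau^{-\al}\to\infty$, and the other terms sum to at most $C\kappa m_\tau\Gamma_\tau$.

\emph{Step 2: potential estimates.} On $U$ we have $C_\Psi+\Gamma^{1/\al}\le CV$, where
\[
V=1_U\big(C_\Psi+T(d)^{1/\al}\big)+\kappa\sum_\tau1_{B(p_\tau,r/2)}\frac{R_\tau}{(R_\tau+|x-p_\tau|)^2}.
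\]
The volume bound
\begin{equation}\label{vol}
|\{d\le\rho\}\cap B(x,R)|\le CR^k\rho^{m-k}\qquad(\rho\le R,\ \rho\leq1)
\end{equation}
gives $\cI1_{\{d\le\rho\}}\le C\rho\,(\rho/(\rho+d))^{m-1-k}$. Each term of the sum in $V$, with its factor $\kappa$, has potential at most $C\kappa$ and integral at most $C\kappa r^{m-1}$. Summing dyadically,
\[
\cI V\le CC_\Psi s_2+C\int_0^1T(\rho)^{1/\al}\Big(\frac\rho{\rho+d}\Big)^{m-1-k}d\rho+C\kappa\Big(\frac r{r+d}\Big)^{m-1-k}.
\]
Thus, for small $s_2$,
\begin{equation}\label{kato}
\cI V\le C\kappa\ \text{ on }\R^m,\qquad\cI V\le CC_\Psi s_2+o(1)\ \text{ outside }U .
\end{equation}
The triangle inequality gives $|x-y|^{1-m}\Gamma_\tau(y)\le C\Gamma_\tau(x)(|x-y|^{1-m}+|y-p_\tau|^{1-m})$. Therefore
\begin{equation}\label{3G}
\cI(V\Gamma_\tau)\le C\kappa\Gamma_\tau,\qquad\cI(V\Gamma)\le C\kappa\Gamma .
\end{equation}

\emph{Step 3: solving.} Let $(u,g)$ be as in Lemma \ref{patch}, with $w'$ very small. We look for $\phi=\phi_0+\phi_1$ with $\phi_1=G*(1_UE)$, where
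\[
E=\begin{cases}N(u+\phi)-N(u)+g&\text{outside the balls }B_\tau,\\
F_\tau(u+\phi,q_\tau,g)-\nabla\zeta_\tau\cdot G(x-p_\tau)q_\tau-N(u)&\text{in }B_\tau .\end{cases}
\]
If $|\phi_1|\le\Gamma$, then Lemma \ref{dipole} applies with $C_1=C_1(K)$, and for fixed $q$ and $g$
\[
|E|\le CV\Gamma,\qquad|\Delta E|\le CV(|\Delta u|+|\Delta\phi_1|).
\]
On $B_\tau$ the differences on the right mean suprema over $B_\tau$. By \eqref{3G} and \eqref{kato}, we get a self-map of $\{|\phi_1|\le\Gamma\}$ that contracts the uniform norm. Its fixed point satisfies
\begin{equation}\label{phi1}
|\phi_1|\le C\kappa\Gamma,\qquad|\Delta\phi_1|\le C\,(\cI V)\sup|\Delta u| .
\end{equation}

In $B_\tau$ we have $D(u+\phi)=F_\tau$. There we replace $\phi$ by $\psi_\tau-u$. By Lemma \ref{dipole}(ii), the result satisfies \eqref{p1}. Condition \eqref{p2} follows from \eqref{kato}, \eqref{phi1} and $A_r\to0$, when $s_2$ and then $r$ are small. Lemma \ref{patch} now gives $\cS'$. Write $\Psi'=\cS'(0)$.

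\emph{Step 4: removing zeros.} Outside $Z$ we have $\mu'\ge\mu$. In each $B_\tau$, Lemma \ref{dipole}(iii) applies, by Step 1 and \eqref{phi1}. These two facts give (i). On $Z\cap\{d\ge s_3\}$ we have $\phi=o(1)$, so $|\Psi'|\ge\mu/2$. Any zero of $\Psi'$ therefore lies in one of the compact sets
\[
O_\tau=\overline B(p_\tau,2s_3)\setminus\bigcup_{\tau'}B_{\tau'} .
\]

Vary $q_\tau$ alone. For fixed $u$, Lemma \ref{dipole}(i) gives $|\Delta E|\le CV(\Gamma_\tau|\Delta q_\tau|+|\Delta\phi_1|)$. By \eqref{3G}, it follows that $|\Delta\phi_1|\le C\kappa\Gamma_\tau|\Delta q_\tau|$. By \eqref{p3}, the background $u$ then changes on $Z$ by at most $C'|\Delta q_\tau|$, with $C'$ independent of $s_3$ and $r$. For small $s_3$ the change of $\phi_0$ dominates both effects:
\[
|\Delta\Psi'(x)|\ge c\,|x-p_\tau|^{1-m}|\Delta q_\tau|\qquad(x\in O_\tau).
\]
Also $\Psi'$ is Lipschitz on $O_\tau$, uniformly in $q_\tau$. So the set of $q_\tau$ for which $\Psi'$ has a zero in $O_\tau$ is a Lipschitz image of a subset of $\R^m$. It is a null set in $\Sp$, because $n>m$. By Fubini's theorem we can choose the $q_\tau$ so that $\Psi'$ has no zeros. After shrinking the weight, $\mu'>0$, and $\cS'$ is flexible.

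\emph{Step 5: the gain of length.} Put $s'=R_0r$ and $\mathcal R=\{s'\le d_K\le s,\ d_{Q_0}\ge2s_1\}$. Let $x\in\mathcal R$ with $d_K(x)\le s_3$. Write $x=z+d\nu$, where $z\in K'$ is the nearest point of $K$ and $\nu$ is a unit normal.

The value $\phi_0(x)$ is a Riemann sum for $A_r\int G(x-y)\gamma(y)\,dy$ over the union of the cells, with error $O(T(d)/R_0)$. Rescale by $d$ about $z$. As $s_3\to0$, the submanifold becomes its tangent plane and $\gamma$ becomes constant. The integrand is dominated because $k<m-1$, and the tangential part of the limit cancels by symmetry. So, for large $R_0$ and small $s_3$,
\[
\Psi'(x)=u(x)-c_{m,k}T(d)\,\nu\cdot\gamma(z)+O(\kappa T(d)),\qquad c_{m,k}>0 .
\]
Now $|u(x)-\Psi(z)|$ is small compared with $|\Psi(z)|$, and $\Psi(z)$ is orthogonal to $\nu\cdot\gamma(z)$. Hence
\[
|\Psi'(x)|\ge\tfrac12\max\{\mu(x),\,c_{m,k}T(d)\}.
\]
With Step 4, this also shows that $|\Psi'|\ge\mu/2$ on all of $\mathcal R$. Shrink the weight so that $\mu'\ge|\Psi'|/2$ on $\mathcal R$.

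Follow a path across the shell, starting from $\{d_K=s\}$. If it leaves $\mathcal R$, it has first crossed $\{2s_1\le d_{Q_0}\le s\}$ inside $\mathcal R$, so its length is at least $4^{-1/\al}$. If it stays in $\mathcal R$, its length is at least a fixed multiple of \eqref{gain}. Both bounds depend only on $K$. This proves (ii). The last assertion follows from $\|f\|_w\le\ep$.
\end{proof}

\subsection{Dimension greater than $(m-1)/2$: harmonic spinors}\label{s:thick}

Let $K$ be as in Theorem \ref{thick} and $\Omega=S^m\setminus K$. In this subsection we use the round metric and write $|x-y|$ for its distance. Put $d=d_K$ and
\[
\varpi=\big(d\log(10/d)\big)^{-\al}.
\]
The Green kernel $\cG(x,y)$ of $D$ on $S^m$ is $G(x-y)$ times conformal factors. It is a multiple of an isometry, of norm comparable to $|x-y|^{1-m}$, and $|\nabla_y^j\cG|\le C_j|x-y|^{1-m-j}$. Near $K$ we use the coordinates and the trivialization of $\R^m$.

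\begin{Lem}\label{inverse}
On $\Omega$ the operator $D$ has a linear right inverse $\cT$ such that $|f|\le\varpi^{1+1/\al}$ implies $|\cT f|\le C\varpi$.
\end{Lem}
\begin{proof}
For the part of $f$ away from $K$ use $\cG$. So let $f$ be supported near a component of dimension $k$. Let $L\ge0$ be the integer with $L<k-\al\le L+1$. Since $2\al$ is an integer,
\[
0\le m-1+L-k\le\al-\tfrac12,\qquad m+L-k\ge\al .
\]
Take the Taylor polynomial of degree $L$ of $\cG(x,\cdot)$ at $z$, evaluate it at $y$, and average over $z\in K\cap B(y,2d(y))$. Subtract this average from $\cG(x,y)$ and call the result $\tilde\cG(x,y)$. The subtracted term is harmonic in $x\in\Omega$. Set $\cT f=\int\tilde\cG(\cdot,y)f(y)\,dy$.

If $|x-y|\ge10d(y)$, Taylor's formula gives $|\tilde\cG|\le Cd(y)^{L+1}|x-y|^{-m-L}$. Otherwise
\[
|\tilde\cG-\cG|\le Cd(y)^{L-k}\int_{K\cap B(y,2d(y))}|x-z|^{1-m-L}dz\le Cd(y)^{1-m}\Big(\frac{d(y)}{d(x)}\Big)^{\al-1/3}.
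\]
By \eqref{vol}, the layer $\{\rho\le d(y)\le2\rho\}$ contributes to $|\cT f(x)|$ at most
\[
C\rho^{-\al}\big(\log\tfrac{10}\rho\big)^{-\al-1}\min\Big\{\Big(\frac\rho{d(x)}\Big)^\al,\Big(\frac\rho{d(x)}\Big)^{\al-1/3}\Big\}.
\]
The sum over dyadic $\rho>d(x)$ is dominated by a geometric series. For $\rho\le d(x)$ use $\sum_{j\ge i}j^{-\al-1}\le Ci^{-\al}$. Both sums are at most $C\varpi(x)$.
\end{proof}

We will use the Lov\'asz local lemma \cite[Corollary 5.1.2]{AS}. Suppose that each of finitely many events has probability at most $p$ and is mutually independent of all but at most $q$ of the others. If $\mathrm e\,p(q+1)\le1$, then with positive probability none of them occurs.

\begin{Lem}\label{harm}
There is a harmonic spinor $h$ on $\Omega$ with $C^{-1}\varpi\le|h|\le C\varpi$.
\end{Lem}
\begin{proof}
\emph{Step 1: localized harmonic fields.} Put $M=(8n+5)m$ and $\varrho(x,y)=d(x)+|x-y|\ge d(y)$. We claim that for each $x\in\Omega$ there is a harmonic field $h_x$ of linear maps, from the fibre at $x$ to the spinor bundle over $\Omega$, with
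\begin{equation}\label{atom}
h_x(x)=\varpi(x)\,\mathrm{Id},\qquad|h_x(y)|\le C\varpi(y)\Big(\frac{d(x)}\varrho\Big)^M\Big(\frac{d(y)}\varrho\Big)^{1/4}.
\end{equation}

Let $z\in K$ be nearest to $x$, on a component of dimension $k$. Fix $\beta\in C_c^\infty(\R^k)$ with integral $1$ and vanishing moments of orders $1,\dots,M$. Let $\beta_s=s^{-k}\beta(\cdot/s)$, and consider
\[
y\longmapsto\int_{T_zK}\cG(y,\exp^K_zv)\big(\beta_{d(x)/R}(v)-\beta_{Rd(x)}(v)\big)dv .
\]
We omit the second term when $Rd(x)$ exceeds a small fixed constant. At $y=x$ the first term is $\cG(x,z)+O(R^{-1}d(x)^{1-m})$, and the second is $O(R^{-k}\log R\cdot d(x)^{1-m})$. So for a large fixed $R$ the value at $x$ is invertible, and we normalize it to obtain $h_x$.

Taylor's formula for $|x-y|\gg d(x)$, and direct integration elsewhere, give
\[
|h_x(y)|\le C\varpi(x)\Big(\frac{d(x)}\varrho\Big)^{M+m}\Big(\frac\varrho{d(y)}\Big)^{\al-1/3}.
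\]
Since $\varpi(x)/\varpi(y)\le(d(y)/d(x))^\al(1+\log(\varrho/d(y)))^\al$, this proves \eqref{atom}.

By the gradient estimate for harmonic spinors, there is $c>0$ such that $|h_x(y)\xi|\ge\frac12\varpi(y)|\xi|$ on $B_x=B(x,c\,d(x))$. Choose $\cN\subset\Omega$ so that the balls $B_x$, $x\in\cN$, cover $\Omega$, and the concentric balls with one fifth of the radius are disjoint. For given $y$, at most $C2^{jm}$ points of $\cN$ have $\varrho$ in a given dyadic range and $d(x)\asymp2^{-j}\varrho$. Therefore
\begin{equation}\label{tail}
\sum_{x\in\cN,\ d(x)\le\vartheta\varrho(x,y)}|h_x(y)|\le C\vartheta^{M-m}\varpi(y)\qquad(0<\vartheta\le1).
\end{equation}
In particular every sum $\sum h_x\xi_x$ with $|\xi_x|\le1$ is harmonic and bounded by $C\varpi$, and its gradient is bounded by $C\varpi/d$.

\emph{Step 2: one layer.} For small $\delta$ and $i\ge0$ let $\cN_i=\{x\in\cN:4\delta^{i+1}<d(x)\le4\delta^i\}$, a finite set. Let $0<a\le1$ and $\eta=a^{2n}\delta^{3m}$. Suppose that coefficients $|\xi_x|\le1$ are given outside $\cN_i$. We claim that there are coefficients $|\xi_x|\le a$ on $\cN_i$ with
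\begin{equation}\label{layer}
\Big|\sum_{x'\in\cN}h_{x'}\xi_{x'}\Big|\ge\eta\varpi\quad\text{on }B_x,\text{ for all }x\in\cN_i .
\end{equation}

Choose them independently and uniformly in the ball of radius $a$. Put $R_1=\eta^{-1/(2m)}$. For $x\in\cN_i$, omit from the sum the terms with $x'\in\cN_i$ and $|x'-x|>R_1\delta^i$. By \eqref{tail}, on $B_x$ the omitted terms total at most $CR_1^{m-M}\varpi\le\eta\varpi$. Let $\mathcal A_x$ be the event that the remaining sum is smaller than $2\eta\varpi$ somewhere in $B_x$.

If $\mathcal A_x$ occurs, the remaining sum is at most $C\eta\varpi$ at one of $C\eta^{-m}$ fixed points of $B_x$. Conditioning on all coefficients except $\xi_x$, and using $n>m$, we get
\[
\mathbb P(\mathcal A_x)\le C\eta^{-m}(\eta/a)^n\le C\eta a^{-n}.
\]
The event $\mathcal A_x$ shares variables with at most $C(R_1/\delta)^m$ others. The product of these two bounds is $C\delta^{m/2}$. For small $\delta$ the local lemma gives \eqref{layer}.

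\emph{Step 3: all layers.} Start with all coefficients equal to zero. Apply Step 2 to $i=0,2,4,\dots$ in turn, with $a=1$. Then apply it to $i=1,3,5,\dots$ in turn, with $a=\delta^{4m}$. The corresponding values of $\eta$ are $\delta^{3m}$ and $\delta^{(8n+3)m}$.

By \eqref{tail}, on the balls of one layer, the later layers of the same parity change the sum by at most $C\delta^{(8n+4)m}\varpi$. All the odd layers together change it by at most $C\delta^{4m}\varpi$. So for small $\delta$, each bound \eqref{layer} survives with $\eta/2$ in place of $\eta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thick}]
For $|f|\le(\ep\varpi)^{1+1/\al}$ consider
\[
\psi=\ep h+\cT(N(\psi)+f)
\]
on the set of continuous $\psi$ with $|\psi-\ep h|\le\ep|h|/2$, with the norm $\sup|\psi|/\varpi$. By Lemmas \ref{inverse} and \ref{harm}, for small $\ep$ the right side is a self-map of this set with Lipschitz constant $C\ep^{1/\al}$. The fixed points form a flexible family with $|\cS(f)|\asymp\ep\varpi$. Take $f=0$.
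\end{proof}

\subsection{Proof of Theorem \ref{main}}

Suppose first that $\Sigma$ is one point, and for this case place it at infinity. Take $\gamma\in\Sp$ with $ie_1\cdot\gamma=\gamma$ and $|\gamma|=a^\al$, where $a>0$. Then $\psi=e^{iax_1}\gamma$ solves \eqref{SY} on $\R^m$, and its metric $a^2|dx|^2$ is complete.

From now on $\Sigma$ has at least two points, and $A$ is disjoint from the $K_i$. Call $K_i$ \emph{thick} if $\dim K_i>\al$, and \emph{thin} otherwise. If there are thick submanifolds, let $\cS_0$ be the flexible family of Section \ref{s:thick} on the complement of their union. Otherwise let $\cS_0$ be given by Proposition \ref{cylinder} on the complement of two points of $\Sigma$.

Form a list in which each remaining point of $A$ occurs once and each thin $K_i$ occurs infinitely often. At step $j$, apply Proposition \ref{point} with $\delta=2^{-j-1}$, or Proposition \ref{thin}, to the $j$-th entry. This gives flexible families $\cS_j$ with floors $\mu_j$. Each is defined off the thick submanifolds and a finite subset of $\Sigma$. Near that finite set the floor dominates a multiple of $\mathrm{dist}^{-\al}$, so the hypotheses of Proposition \ref{thin} persist.

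We require $|\cS_j(0)-\cS_{j-1}(0)|\le\delta_02^{-j}$ at $\infty$ and on $\{d_\Sigma\ge1/j\}$, where $\delta_0>0$ is arbitrary. In Proposition \ref{thin} we take $s\le1/j$ so small that the tube $\{d_K<s\}$ avoids:
\begin{itemize}
\item a fixed neighbourhood of the thick submanifolds;
\item a fixed neighbourhood of each point of $A$ already removed;
\item all shells produced at earlier steps.
\end{itemize}

The sequence $\cS_j(0)$ terminates or converges locally uniformly on $S^m\setminus\Sigma$. Its limit $\psi$ solves \eqref{SY}. If $x\notin\Sigma$ lies outside all tubes used after step $j$, then
\begin{equation}\label{last}
|\psi(x)|\ge\mu_j(x)\prod_{i>j}(1-2^{-i-1})\ge\tfrac12\mu_j(x).
\end{equation}
Every $x\notin\Sigma$ has this property for some $j$. So $\psi$ has no zeros and is smooth.

A path that leaves every compact subset of $S^m\setminus\Sigma$ accumulates at some $p\in\Sigma$. We use \eqref{last} to show that its length is infinite.
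\begin{itemize}
\item If $p\in A$, then $|\psi|^{1/\al}\ge c/|x-p|$ near $p$.
\item If $p$ lies on a thick $K_i$, then $|\psi|^{1/\al}\ge c/(d\log(10/d))$ near $K_i$, where $d=d_{K_i}$. This bound is not integrable at $d=0$.
\item If $p$ lies on a thin $K_i$, the path crosses infinitely many disjoint shells. Each contributes at least $2^{-1/\al}c_{K_i}$.
\end{itemize}
Hence $\psi$ is complete.

Finally, $|\psi(\infty)|$ is within $\delta_0$ of $|\cS_0(0)(\infty)|$. The latter takes infinitely many values as we vary $\ep$ in Section \ref{s:thick}, or $|z|$ in Proposition \ref{cylinder} with $(0,\theta_*)$ placed at $\infty$. So we obtain infinitely many distinct metrics. \qed

\end{document}
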